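\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,mdframed}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gen}{\mathsf{Gen}}
\newcommand{\GenH}{\mathsf{GenH}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\ECC}{\mathsf{ECC}}
\newcommand{\ECCD}{\mathsf{ECCD}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\CRLCC}{\textsf{CRLCC}}
\newcommand{\CRHF}{\textsf{CRHF}}
\newcommand{\PPT}{\textsf{PPT}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\eps}{\epsilon}
\newcommand{\zroot}{z_{\varnothing}}

\title{Relaxed Locally Correctable Codes from Merkle Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

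\begin{document}
\maketitle

\begin{abstract}
A relaxed locally correctable code lets a receiver repair one bit of a corrupted
codeword from a few queries, and occasionally decline to answer. Blocki, Gandikota,
Grigorescu and Zhou built such codes for polynomial-time channels from any
collision-resistant hash function. Their codes are binary and have polylogarithmic
locality, and both the rate and the fraction of repairable positions tend to $1$ as
the error rate tends to $0$. Their proof labels a local expander graph, reduces its
degree, and tests the expansion that survives the corruption.

We give a short proof of the same theorem. Each piece of the message is encoded
together with its path in a Merkle tree. The decoder learns the root by a majority
vote among a few random blocks and then checks one path. The analysis consists of
the binding property of the tree, a counting argument and a union bound.
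\end{abstract}

\section{Introduction}

An error-correcting code maps a $k$-bit message to an $n$-bit codeword that can be
recovered after some of its bits are flipped. Its \emph{rate} is $k/n$, and its
\emph{error rate} is the fraction of flips it tolerates. A receiver who wants only one
bit would like to avoid reading all $n$. Locally decodable codes \cite{KT00} allow this
for bits of the message, and locally correctable codes for bits of the codeword. The
number of bits read is the \emph{locality}.

Ben-Sasson et al.\ \cite{BGHSV06} (for decoding) and Gur, Ramnarayan and Rothblum
\cite{GRR20} (for correction) showed that much better parameters are possible if the
receiver may answer $\bot$, meaning ``I do not know''. Three things can be asked of such
a \emph{relaxed} decoder. It should always answer correctly on an uncorrupted codeword.
It should rarely give a wrong bit on a corrupted one. Finally, the channel should be
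able to force the answer $\bot$ on only a small fraction of the positions.

\paragraph{Computationally Bounded Channels}
In Lipton's model \cite{Lip94} the errors are chosen by a probabilistic polynomial time
(\PPT) adversary. Blocki, Gandikota, Grigorescu and Zhou \cite{BGGZ18} met all three
requirements in this model, with rate close to $1$ and with no setup beyond the public
seed of a hash function. Their argument first builds a weak code from a local expander.
It then strengthens that code using a degree reduction gadget and a tester for local
expansion at every scale.

The simplest related construction we know is due to Block and Blocki \cite{BB23}. They
sign each piece of the message, encode it, and recover the verification key by a vote.
Their theorem differs from that of \cite{BGGZ18}: the encoder needs secret coins, the
decoder returns message bits only, and success is guaranteed on half of the positions.
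We keep their layout and replace the signature scheme by a single hash tree. This gives
the full theorem of \cite{BGGZ18}, with a deterministic encoder and a proof that works
directly from collision resistance. Appendix~\ref{app:related} says more about earlier
work.

\section{Our Contributions}

We first recall the model of \cite{BGGZ18}. We write $c[i]$ for the $i$th bit of $c$,
$\circ$ for concatenation and $\dist$ for Hamming distance. Logarithms are to base $2$.

\begin{definition}
A binary \emph{local code} consists of three \PPT{} algorithms. $\Gen(1^\lambda)$
outputs a public seed $s$. $\Enc(s,\cdot)$ maps $\bits^k$ to $\bits^n$.
$\Dec^w(s,i)$ has oracle access to $w\in\bits^n$, takes an index $i\in[n]$, and outputs
a bit or $\bot$.

A \emph{channel with error rate $\tau$} receives $s\leftarrow\Gen(1^\lambda)$ and chooses
a message $x$. Given $c=\Enc(s,x)$, it outputs an index $i$ and a word $w$ with
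$\dist(w,c)\le\tau n$.
\end{definition}

\begin{definition}\label{def:crlcc}
A local code is a \emph{$(q,\tau,\rho,\gamma,\mu)$-Strong \CRLCC} (computational relaxed
locally correctable code) if $\Dec$ makes at most $q$ queries and the following hold.
\begin{enumerate}
\item For all $s,x,i$ and $c=\Enc(s,x)$, the output of $\Dec^c(s,i)$ is always $c[i]$.
\item For every \PPT{} channel with error rate $\tau$, except with probability
$\mu(\lambda)$,
\[ \Pr\big[\Dec^w(s,i)\notin\{c[i],\bot\}\big]\le\gamma(\lambda). \]
\item For every such channel, except with probability $\mu(\lambda)$, at least $\rho n$
indices $j$ satisfy
\[ \Pr\big[\Dec^w(s,j)=c[j]\big]>2/3. \]
\end{enumerate}
The displayed probabilities are over the coins of $\Dec$. The exceptional probability is
over $s$ and the coins of the channel, and as usual its bound is required for all
sufficiently large $\lambda$. A \emph{Weak} \CRLCC{} need only satisfy the first two
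conditions.
\end{definition}

A \emph{collision-resistant hash function} (\CRHF) of length $\ell=\ell(\lambda)$ consists
of a \PPT{} seed generator $\GenH$ and polynomial-time functions
$H(s,\cdot):\bits^*\to\bits^\ell$. Given $s\leftarrow\GenH(1^\lambda)$, any \PPT{}
algorithm has only negligible probability of finding $y\ne y'$ with $H(s,y)=H(s,y')$.

The following is the main theorem of \cite{BGGZ18} (Theorem~2.5 in the arXiv version).
It contains their theorem on Weak \CRLCC{}s.

\begin{theorem}\label{thm:main}
Let $(\GenH,H)$ be a \CRHF{} of length $\ell(\lambda)$, and let the message length $k$
satisfy $\lambda^{\Omega(1)}\le k\le\lambda^{O(1)}$. There are a constant $0<\tau'<1$ and
negligible functions $\gamma,\mu$ such that, for every $0<\tau\le\tau'$, there is a binary
\[ \big(O(\ell(\lambda)\log^3 n),\ \tau,\ \rho(\tau),\ \gamma,\ \mu\big)\text{-Strong \CRLCC} \]
of blocklength $n$ and rate at least $r(\tau)$. The constants
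$r(\tau),\rho(\tau)\in(0,1)$ both tend to $1$ as $\tau\to0$. In particular, if
$\ell(\lambda)=\mathrm{polylog}\,\lambda$ and $\lambda=\Theta(n)$, the locality is
$\mathrm{polylog}\,n$.
\end{theorem}

\begin{remark}
Constants in $O(\cdot)$ may depend on $\tau$. The range of $k$ is implicit in
\cite{BGGZ18}: a \PPT{} channel must write down $w$, and the error bounds there are
negligible in $n$. Appendix~\ref{app:variant}, which the proof of Theorem~\ref{thm:main}
does not use, removes the lower bound on $k$. It also reduces the locality to
$O(\ell\log n)$, compared with $O(\ell\log^{3+\eta}n)$, for any fixed $\eta>0$, in
\cite{BGGZ18}.
\end{remark}

\subsection{Technical Ingredients}

\paragraph{Merkle Trees}
The root of a hash tree \cite{Mer89} lets one check any leaf by following a single path.
Storing the tree once is not enough for Condition~3, because the channel can erase the
few nodes below the root and so cut every path. The local expanders of \cite{BGGZ18} are
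graphs in which most paths survive such deletions. Instead, we give every leaf its own
copy of its path, as is done in distributed storage and multicast authentication
\cite{WL99,CT05}. Damage to one block then cannot affect the path of another. A path takes
$O(\ell\log k)$ bits, so if the leaves are longer than this by a large constant factor,
the copies cost almost no rate.

\paragraph{Standard Tools}
Like \cite{BGGZ18}, we protect each block with an ordinary code of high rate.

\begin{fact}[\cite{For66,Jus72}]\label{fact:ecc}
For every $\eps\in(0,1)$ there is $\delta=\delta(\eps)\in(0,1)$ with the following
property. For every $a\ge1$ there are a length $a\le N\le(1+\eps)a$ and maps
$\ECC:\bits^a\to\bits^N$ and $\ECCD:\bits^N\to\bits^a$, computable in deterministic time
$\mathrm{poly}(a)$, such that $\ECCD(w)=y$ whenever $\dist(w,\ECC(y))\le\delta N$.
\end{fact}

The second fact serves only to make $\mu$ the same for all channels.

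\begin{fact}[\cite{Bel02}]\label{fact:negl}
For every \CRHF{} there is one negligible function $\mu$ such that each \PPT{} algorithm
finds a collision with probability at most $\mu(\lambda)$ for all sufficiently large
$\lambda$.
\end{fact}

Appendix~\ref{app:background} recalls why both facts hold.

\section{Construction of Strong \CRLCC{}s}

Fix $\eps=1/g$ for an integer $g\ge16$, and take $\delta=\delta(\eps)$ from
Fact~\ref{fact:ecc}. We build a code for error rates up to $\eps\delta$, and choose $g$ in
terms of $\tau$ at the end. Let $\Gen=\GenH$ and write $h=H(s,\cdot)$.

Let $d\ge0$ be the largest integer with $3d\ell\cdot2^d\le\eps k$, and put $t=2^d$ and
$b=\lceil k/t\rceil$. Pad the message $x$ with zeros to length $tb$ and cut it into
$b$-bit pieces $x_u$, indexed by $u\in\bits^d$. These indices are the leaves of the binary
tree whose nodes are the strings of length at most $d$. The root is the empty string
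$\varnothing$, and $u_{\le j}$ denotes the length-$j$ prefix of $u$.

\begin{definition}[Labels and packets]
Label each leaf $u$ by $z_u=x_u$, and each inner node $v$ by
\[ z_v=h(z_{v0})\circ h(z_{v1}). \]
The \emph{packet} of a leaf $u$ lists the labels on its path:
$P_u=z_{u_{\le0}}\circ z_{u_{\le1}}\circ\dots\circ z_{u_{\le d}}$. Its length is
$a=2d\ell+b$.

Parse any $Y\in\bits^a$ in the same way, as $y_0\circ\dots\circ y_d$, and call $y_0$ its
\emph{header}. We say $Y$ is \emph{consistent at $u$} if, for each $1\le j\le d$, the value
$h(y_j)$ equals the left half of $y_{j-1}$ when $u[j]=0$ and the right half when $u[j]=1$.
\end{definition}

Each $P_u$ is consistent at $u$ and has header $\zroot$. Merkle's argument shows that it is
hard to find a second string with these two properties.

\begin{lemma}\label{lem:bind}
Suppose $Y\ne P_u$ is consistent at $u$ and has header $\zroot$. Let $j$ be the least index
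with $y_j\ne z_{u_{\le j}}$. Then $h(y_j)=h(z_{u_{\le j}})$.
\end{lemma}

\begin{proof}
The headers agree, so $j\ge1$ and $y_{j-1}=z_{u_{\le j-1}}$. Both hash values equal the half
of this string selected by $u[j]$.
\end{proof}

\subsection{$\Enc$ Algorithm}

\begin{mdframed}
$\Enc(s,x)$: Compute the labels. Output the concatenation $c$ of the $t$ blocks
\[ c_u=\ECC(P_u)\in\bits^N,\qquad u\in\bits^d. \]
\end{mdframed}

The blocklength is $n=tN$. Since $tb\le k+t-1$ and $t-1\le d\ell t$, we have
$ta\le k+3d\ell t\le(1+\eps)k$. The maximality of $d$ gives $k/t<6(d+1)\ell/\eps$, and
$d\le\log n$. Therefore
\begin{equation}\label{eq:size}
k\le n\le(1+\eps)^2k
\qquad\text{and}\qquad
N=n/t=O(\ell\log n).
\end{equation}

\subsection{$\Dec$ Algorithm}

Split the received word into $N$-bit blocks $w_u$, and write $Y_u=\ECCD(w_u)$. Let
$m=2+\lceil\log^2k\rceil$.

\begin{mdframed}
$\Dec^w(s,i)$, where $i$ is position $p$ of block $u$:
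\begin{enumerate}
\item Read $w_u$ and compute $Y_u$.
\item Choose $v_1,\dots,v_m\in\bits^d$ independently and uniformly, read these blocks, and
compute $Y_{v_1},\dots,Y_{v_m}$. If more than half of them have the same header, call it
$z$. Otherwise output $\bot$.
\item If $Y_u$ is consistent at $u$ and has header $z$, output $\ECC(Y_u)[p]$. Otherwise
output $\bot$.
\end{enumerate}
\end{mdframed}

Call block $u$ \emph{damaged} if $Y_u\ne P_u$. Say that \emph{the vote succeeds} if Step~2
yields $z=\zroot$.

\begin{lemma}\label{lem:vote}
If $\dist(w,c)\le\eps\delta n$, then at most $\eps t$ blocks are damaged, and the vote
succeeds with probability at least $1-2^{-m}$.
\end{lemma}

\begin{proof}
A damaged block contains more than $\delta N$ errors, and there are at most
$\eps t\cdot\delta N$ errors in all. This proves the first claim. Undamaged blocks have header
$\zroot$, so the vote can fail only if some $\lceil m/2\rceil$ of the samples are all damaged.
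By a union bound and $\eps\le1/16$, this has probability at most $2^m\eps^{m/2}\le2^{-m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\mu$ from Fact~\ref{fact:negl} and let $\gamma=2^{-m}$. Then $\gamma\le1/4$, and
$\gamma\le k^{-\log k}$ is negligible in $\lambda$. Neither function depends on $\eps$. The
algorithms run in polynomial time. By \eqref{eq:size} the rate is at least $(1+\eps)^{-2}$,
and $\Dec$ makes at most $(m+1)N=O(\ell\log^3n)$ queries. We verify
Definition~\ref{def:crlcc} for $\tau\le\eps\delta$ and $\rho=1-\eps$.

\medskip\noindent\emph{Conditions 1 and 3.}
If block $u$ is undamaged and the vote succeeds, then $Y_u=P_u$ passes Step~3 and the output
is $c_u[p]=c[i]$. When $w=c$ no block is damaged and the vote always succeeds, which gives
Condition~1. In general, by Lemma~\ref{lem:vote}, at least $(1-\eps)n$ positions lie in
undamaged blocks, and each of them is returned correctly with probability at least
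$1-\gamma>2/3$. So Condition~3 holds for every seed and every channel.

\medskip\noindent\emph{Condition 2.}
Given a \PPT{} channel, consider the following \PPT{} collision finder. On input $s$ it runs
the channel to obtain $x$, $w$ and $i$. It computes $P_u$ and $Y_u$ for the block $u$
containing $i$, and outputs the first pair $(y_j,z_{u_{\le j}})$ on which they differ, if
there is one.

Suppose that for these $s,x,w,i$ the decoder outputs a wrong bit with probability greater
than $\gamma$. By Lemma~\ref{lem:vote}, it does so on some run in which the vote succeeds.
Hence $Y_u$ is consistent at $u$ and has header $\zroot$, and $Y_u\ne P_u$ because the bit is
wrong. By Lemma~\ref{lem:bind} the finder outputs a collision. This happens with probability
at most $\mu(\lambda)$ for all large $\lambda$.

\medskip\noindent\emph{Choice of $g$.}
The code with parameter $g$ tolerates error rate $\tau_g=\delta(1/g)/g$, which is positive
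and tends to $0$. Set $\tau'=\tau_{16}$. For $0<\tau\le\tau'$, use the largest $g\ge16$ with
$\tau\le\tau_g$. This $g$ tends to infinity as $\tau\to0$, so $r(\tau)=(1+1/g)^{-2}$ and
$\rho(\tau)=1-1/g$ tend to $1$.
\end{proof}

\begin{remark}
The same code allows relaxed local \emph{decoding}, the variant treated in the last appendix
of \cite{BGGZ18}. Asked for a bit of $x_u$, the decoder runs the same three steps but takes its
answer from the last entry of $Y_u$. Damaged blocks hold at most $\eps tb\le2\eps k$ message
bits, so the proof applies with $\rho=1-2\eps$.
\end{remark}

\appendix

\section{Further Discussion of Related Work}\label{app:related}

\paragraph{Relaxed Codes for Bounded Channels}
Two of our design choices already appear in \cite{BGGZ18}: encoding blocks of
$\Theta(\ell\log n)$ bits, and recovering a repeated anchor label by majority. Making every
block carry its own authentication is the idea of \cite{BB23}, whose signature schemes need
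only one-way functions. For correction, however, the authenticating bits must be repaired as
well, and ordinary unforgeability does not exclude a second valid signature on the same piece.
Lemma~\ref{lem:bind} binds the whole packet, even against an adversary who can rerun the
encoder.

\paragraph{Relaxed Codes for Unbounded Channels}
Kumar and Mon \cite{KM24} achieve the first two conditions, with constant rate, constant error
rate and polylogarithmic locality, under no computational assumption. They nest a sequence of
high-rate locally testable codes. Cohen and Yankovitz \cite{CY24} use expander codes instead
and reach locality $(\log n)^{2+o(1)}$, and Blocki and Zhang \cite{BZ26} give an amortized
version. These results hold against stronger channels than ours, and their proofs require a
testable code and a test at each of many scales.

\paragraph{Hash Trees in Storage and Multicast}
Checking stored fragments against hash values that are themselves protected by redundancy
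goes back to Krawczyk \cite{Kra93}; see also Alon et al.\ \cite{AKKMS02}. Attaching a Merkle
path to each packet or fragment is done by Wong and Lam \cite{WL99}, Karlof et al.\
\cite{KSLPT04}, and Cachin and Tessaro \cite{CT05}. We claim no novelty for these devices. Our
contribution is to show that, with an inner code and a sampled vote, they prove the theorem of
\cite{BGGZ18}. We know of no earlier proof of that theorem along these lines.

\section{Background: Concatenated Codes and Negligible Functions}\label{app:background}

\paragraph{Fact~\ref{fact:ecc}}
The usual concatenated code works for every message length. For large $a$, let
$f=\lceil\log a\rceil$ and view the message as $K=\lceil a/f\rceil$ elements of
$\mathbb F_{2^f}$. Apply a Reed--Solomon code of length $\lceil(1+\eps/4)K\rceil\le2^f$. Then
encode each symbol with a binary code of length $\lfloor(1+\eps/4)f\rfloor$ and relative
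distance $\Omega_\eps(1)$, which the greedy Gilbert--Varshamov procedure finds in time
$2^{O(f)}=\mathrm{poly}(a)$. The total length is at most $(1+\eps)a$.

To decode, round each inner block to a nearest codeword by exhaustive search and run a
Reed--Solomon decoder, returning $0^a$ if it fails. Each wrong symbol costs the channel
$\Omega_\eps(f)$ flips, and $\Omega_\eps(K)$ wrong symbols are corrected. For the finitely many
remaining $a$, use the identity code and decrease $\delta$ until $\delta a<1$.

\paragraph{Fact~\ref{fact:negl}}
Let $\nu_1,\nu_2,\dots$ be the success probabilities of the countably many \PPT{} collision
finders. Choose $\lambda_1<\lambda_2<\cdots$ so that
$\nu_1(\lambda),\dots,\nu_j(\lambda)\le\lambda^{-j}$ for all $\lambda\ge\lambda_j$. Set
$\mu(\lambda)=\lambda^{-j}$ for $\lambda_j\le\lambda<\lambda_{j+1}$, and $\mu(\lambda)=1$ for
$\lambda<\lambda_1$. Then $\mu$ is negligible and eventually bounds each $\nu_j$.

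\section{A Decoder with Smaller Locality}\label{app:variant}

The vote reads $m$ whole blocks only to learn $\zroot$. Storing $\zroot$ separately is cheaper.

\begin{theorem}
Theorem~\ref{thm:main} holds for every $k\le\lambda^{O(1)}$, with locality $O(\ell\log n)$ and
$\gamma=4^{-\ell}$.
\end{theorem}

\begin{proof}
Two independent random $\lambda$-bit strings form a collision with probability at least
$2^{-\ell}-2^{-\lambda}$. Hence $\gamma$ is negligible, and clearly $\gamma\le1/4$.

Fix $\eps$ and $\delta$ as before, and let $\tau\le\eps\delta/12$. Let $L$ be the blocklength of
$\ECC$ on messages of $\lceil2\ell/\delta\rceil$ bits, so that $\delta L\ge2\ell$ and
$L=O(\ell)$. If $d=0$ or $L>\eps k$, then $k=O(\ell)$. In that case encode $x$ by $\ECC$ alone
and let the decoder read everything.

Otherwise let $c\in\bits^n$ be the earlier codeword, and let $e\in\bits^L$ be the encoding of
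$\zroot$ padded with zeros. Append $R$ copies of $e$ to $c$, where $R$ is a power of two with
$\eps n\le RL<2\eps n$. The new length is at most $(1+2\eps)n\le2n$, so the channel makes at
most $\eps\delta n/6$ errors. In particular, at most $\eps t$ blocks of $c$ are damaged.

Replace Step~2 of $\Dec$ as follows. Read each of the $L$ positions of $e$ from an independent,
uniformly chosen copy, apply $\ECCD$, and let $z$ be the first $2\ell$ bits of the result.
Answer an index in the appended part by padding and re-encoding $z$. Answer any other index by
Steps~1 and~3. This takes at most $L+N=O(\ell\log n)$ queries.

The number $X$ of wrong bits read in the new Step~2 is a sum of independent indicators, and
\[ \mathbb E[X]\le\frac{\eps\delta n}{6R}\le\frac{\delta L}{6}. \]
Such a sum satisfies $\Pr[X\ge T]\le2^{-T}$ whenever $T\ge6\,\mathbb E[X]$
\cite[Theorem~4.4]{MU05}. So $z=\zroot$ except with probability $2^{-\delta L}\le\gamma$, and
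always when there are no errors. Whenever $z=\zroot$, every appended position is answered
correctly. The three conditions now follow exactly as in the proof of Theorem~\ref{thm:main},
with $\rho=1-\eps$ and rate at least $(1+\eps)^{-2}(1+2\eps)^{-1}$. Finally, choose $g$ as
there, using $\tau_g=\delta(1/g)/(12g)$.
\end{proof}

\end{document}
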